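# Quantized Coulomb branches are Frobenius-constant: a proof by concatenating loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lonergan's theorem that the quantized Coulomb branch over $\mathbb F_p$ is a Frobenius-constant quantization, for every reductive group, every representation and every odd prime. The central lift of Frobenius is induced by concatenating $p$ based loops. It is central because the loops that are trivial at the $p$-th roots of unity form a normal subgroup of the loop group.

## 1. Introduction

Let $p$ be an odd prime. All homology has coefficients in $k=\mathbb F_p$. Let $G$ be a complex reductive group, not necessarily connected, and let $N$ be a finite-dimensional representation. A point $x=gG[[t]]$ of $\mathrm{Gr}=G((t))/G[[t]]$ determines two subspaces of $N((t))$:
$$\mathcal T_x=gN[[t]],\qquad \mathcal R_x=\mathcal T_x\cap N[[t]].$$
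These are the fibres of spaces $\mathcal R\subset\mathcal T$ over $\mathrm{Gr}$. The Coulomb branch algebra of Braverman, Finkelberg and Nakajima [BFN] and its quantization are the convolution algebras
$$A=H_*^{BM,\,G[[t]]}(\mathcal R),\qquad A_\hbar=H_*^{BM,\,G[[t]]\rtimes\mathbb C^*}(\mathcal R).$$
The words *commutative* and *central* are meant in the graded sense.

**Theorem** (Lonergan [L, Theorem 1.1]). *The algebra $A$ is commutative, $A_\hbar$ is free over $k[\hbar]$, and $A_\hbar/\hbar A_\hbar=A$. There is a linear map $F:A\to A_\hbar$, multiplying degrees by $p$, such that for homogeneous $a,b$:*

1. *$F(1)=1$ and $F(ab)=(-1)^{|a||b|\binom p2}F(a)F(b)$;*
2. *$F(a)$ is central;*
3. *$F(a)\equiv a^p\pmod\hbar$.*

The sign in (1) is the one built into the Frobenius twist $A^{(1)}$. So the statement says exactly that $A_\hbar$ is a Frobenius-constant quantization in the sense of [L, §3.1], which follows [BK].

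### Previous work

The only general proof I know is Lonergan's. He deforms $\mathcal R$ to $\mathcal R^p$ in a Beilinson–Drinfeld family and specializes Steenrod's external power. This requires groupoid-equivariant Borel–Moore homology of placid ind-schemes over a curve. Properties (1)–(3) then come from three global convolution diagrams, each step of which must commute with specialization.

Lonergan notes that for large $p$ one can check (1) and (2) by torus localization, once the map has been constructed [L, §3.15]. Webster [W, §3.1] quotes the theorem and makes the map explicit, and Bai and Lee [BL] compute it for tori. In characteristic zero, $A_\hbar$ has descriptions by abelianization [T, Kl]. Torus localization cannot give the full theorem, because $H^*(BG;k)\subset A$ need not inject into the cohomology of the classifying space of a maximal torus.

### What is new

Let $K\subset G$ be a maximal compact subgroup. We keep Lonergan's idea of starting from the Steenrod power $P(a)$, and define
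$$F(a)=c_*P(a),\qquad c:(\Omega K)^p\to\Omega K\ \text{ the concatenation of loops}.$$
For $N=0$, property (1) holds because $c$ is a group homomorphism. Property (2) follows from the normality of its image, by one explicit homotopy. Property (3) holds because $c$ is homotopic to the pointwise product. For general $N$ it then suffices to check that one subspace is preserved.

The proof uses no Beilinson–Drinfeld family, no specialization map and no global convolution diagram.

It also uses no parity assumption. In its December 2017 version, [L, §§3.10–3.11] uses evenness of the grading to obtain flatness and to place $F(a)$ in $A_\hbar$. Evenness can fail at torsion primes: for example, $H^3(B\mathrm{PGL}_p;k)\ne0$. The proof below covers those primes too. I do not treat the separate $K$-theoretic theorem of [L], and I do not claim a general comparison of the two constructions of $F$.

Some ingredients are borrowed. The auxiliary scaling parameter is used as in Teleman [T]. Describing the Coulomb branch by Euler classes follows Chan, Chan and Lam [CCL], who work over $\mathbb C$. Proposition 2 is a form of the Eckmann–Hilton argument, in the spirit of Gaitsgory's central sheaves [Ga]. Proposition 6 uses the usual Euler class proof of localization to fixed points.

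### Standard inputs

Besides the construction of the convolution algebras and formal properties of homology, we use two classical facts. Let $LK$ be the group of continuous loops in $K$, let $L_{\rm pol}K$ be the subgroup of polynomial loops, and put $Z=LK/K$.

**(A)** The map $L_{\rm pol}K/K\to\mathrm{Gr}$ is a homeomorphism for the direct limit topologies. The resulting inclusion $\mathrm{Gr}\to Z$ is a homotopy equivalence. See [PS, 8.6.3 and 8.6.6], [GR] and [Zh, §1.6]. This is often stated for semisimple groups. The general case follows by translating to the identity component and passing to the universal cover of the derived group of $K^\circ$.

**(B)** Each $G[[t]]$-orbit $\mathrm{Gr}_\lambda=G[[t]]t^\lambda$ has projective closure, which is a finite union of orbits. Evaluation at $t=0$ makes it a $G\times\mathbb C^*$-equivariant bundle of affine spaces $q:\mathrm{Gr}_\lambda\to O_\lambda$. The base $O_\lambda=Gt^\lambda=K/Z_K(\lambda)$ is smooth and projective, and loop rotation fixes it pointwise [MV, §2].

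## 2. Equivariant homology

Let $\Gamma$ be a compact Lie group and $X$ a $\Gamma$-space. The singular chain complex $C_*X$ is an object of the derived category of dg modules over $C_*\Gamma$, or equivalently of local systems of complexes on $B\Gamma$. Put
$$\widehat H_i^\Gamma(X)=\operatorname{Hom}(k[i],C_*X)=H^{-i}(B\Gamma;C_*X).$$
These groups have push-forwards, restriction to subgroups, external products, and cap products with $H^*_\Gamma(X)$. Equivariantly homotopic maps induce the same push-forward.

For a projective variety $X$ this is the usual equivariant Borel–Moore homology, since the direct image of the dualizing complex to a point is $C_*X$. Below we omit shifts, and all tensor products are derived.

### Twisted products

Let $\mathcal P$ have commuting left and right $\Gamma$-actions, with $\mathcal P\to\mathcal P/\Gamma$ a principal bundle. For $x\in\widehat H^\Gamma_*(\mathcal P/\Gamma)$ and $y\in\widehat H_*^\Gamma(Y)$, the twisted product $x\mathbin{\tilde\times}y\in\widehat H_*^\Gamma(\mathcal P\times_\Gamma Y)$ is the composite
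$$k\xrightarrow{\ x\ }C_*\mathcal P\otimes_{C_*\Gamma}k\xrightarrow{\ 1\otimes y\ }C_*\mathcal P\otimes_{C_*\Gamma}C_*Y=C_*(\mathcal P\times_\Gamma Y).$$
It is natural in $\mathcal P$ and $Y$. For projective varieties it is the operation used to define convolution: pull $x\times y$ back to $\mathcal P\times Y$, then descend.

**Lemma 1.** *Let $\Gamma\subset W$ be compact Lie groups, and let $\phi:\mathcal P\to W$ be left and right $\Gamma$-equivariant. Suppose $Y$ is a $W$-space and $y$ is restricted from $\widehat H^W_*(Y)$. Then the map*
$$\Phi:\mathcal P\times_\Gamma Y\to(\mathcal P/\Gamma)\times Y,\qquad[g,v]\mapsto(g\Gamma,\phi(g)v)$$
*sends $x\mathbin{\tilde\times}y$ to $x\times y$.*

*Proof.* For $Y=W$, the map $\Phi$ is an isomorphism of $\Gamma$-equivariant principal $W$-bundles. Take chains and tensor over $C_*W$ with a module $M$. This gives an isomorphism
$$C_*\mathcal P\otimes_{C_*\Gamma}M\cong C_*(\mathcal P/\Gamma)\otimes M,$$
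natural in the $C_*W$-module $M$. It is the identity for $M=k$ and is $\Phi_*$ for $M=C_*Y$. Apply naturality to $y:k\to C_*Y$. ∎

### Steenrod powers

For $a\in\widehat H_i^\Gamma(X)$, the $p$-th tensor power of the morphism $a$ is a class
$$P(a)=a^{\otimes p}\in\widehat H_{pi}^{\Gamma^p\rtimes\mu_p}(X^p),$$
where $\mu_p$ permutes the factors cyclically (compare [SE, Chapter VII]). No sign character appears, since a $p$-cycle is even. Write $H^*(B\mu_p)=k[\hbar,\epsilon]$, where $|\epsilon|=1$ and $\epsilon^2=0$. We use four formal properties.

- **(P1)** $P$ commutes with push-forward, and $P(a)$ restricts to $a\times\dots\times a$ on $\Gamma^p$.
- **(P2)** $P(a\times b)=(-1)^{|a||b|\binom p2}P(a)\times P(b)$. This is the Koszul sign rule.
- **(P3)** If $|a|=|b|$, then $\hbar$ kills $P(a+b)-P(a)-P(b)$. Indeed, $\mu_p$ freely permutes the mixed terms of $(a+b)^{\otimes p}$. Their sum is therefore a transfer from $\Gamma^p$, on which $\hbar$ vanishes.
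- **(P4)** $P(e(V)\cap a)=e(V^{\boxplus p})\cap P(a)$ for an equivariant complex vector bundle $V$ with Euler class $e(V)$. Indeed, the tensor power of the Thom class of $V$ is the Thom class of $V^{\boxplus p}$.

## 3. Concatenation is central

Put $\widetilde K=K\times U(1)$ and $H^*(BU(1))=k[m]$. The extra circle will later scale $N$. In this section it acts trivially on $Z$ and on based loops. Loops are parametrized by $\theta\in\mathbb R/\mathbb Z$, with $t=e^{2\pi i\theta}$.

For $n\in\{1,p\}$, let $\mu_n$ rotate loops, and set
$$\Lambda=(LK\times U(1))\rtimes\mu_n,\qquad\Gamma=\Gamma_n=\widetilde K\times\mu_n,\qquad W=\widetilde K^n\rtimes\mu_n.$$
Then $Z=\Lambda/\Gamma$. Evaluation at the points $j/n$ is a homomorphism $\mathrm{ev}:\Lambda\to W$ extending the diagonal inclusion $\Gamma\subset W$.

Put $\widehat{\mathcal B}_n=\widehat H^\Gamma_*(Z)$. Define the convolution $b*b'$ as the push-forward of $b\mathbin{\tilde\times}b'$ along the action map $\Lambda\times_\Gamma Z\to Z$.

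Let $\Omega$ be the group of continuous based loops in $K$, under pointwise multiplication. The group $W$ acts on $\Omega^n$ by conjugation and cyclic permutation. Define concatenation by
$$c(\gamma_0,\dots,\gamma_{n-1})\Big(\frac{j+\theta}{n}\Big)=\gamma_j(\theta),\qquad0\le\theta\le1.$$
This is a $\Gamma$-equivariant group isomorphism from $\Omega^n$ onto the normal subgroup $\ker(\mathrm{ev})\subset\Lambda$. We also write $c$ for the induced map $\Omega^n\to Z$.

**Proposition 2.** *Let $u\in\widehat H_*^\Gamma(\Omega^n)$ and $b\in\widehat{\mathcal B}_n$ be homogeneous. Let $u\cdot b$ be the push-forward of $u\times b$ along $(\gamma,x)\mapsto c(\gamma)x$.*

*(a) We have $(c_*u)*b=u\cdot b$. In particular, $c_*$ takes the Pontryagin product to convolution.*

*(b) If $u$ is restricted from $\widehat H_*^W(\Omega^n)$, then $c_*u$ is central.*

*Proof.* (a) Let $\mathcal P=\mathrm{ev}^{-1}(\Gamma)$, so that $\mathcal P/\Gamma=\Omega^n$. An element $g\in\mathcal P$ over $\gamma$ equals $c(\gamma)\,\mathrm{ev}(g)$. Apply Lemma 1 to $\mathrm{ev}:\mathcal P\to\Gamma$, with $Y=Z$ and with both groups equal to $\Gamma$.

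(b) For $0\le\tau\le1$, define an action $\alpha_\tau$ of $\Lambda$ on $\Omega^n$. The subgroup $\Gamma$ acts as before, and $g\in LK$ acts by
$$(\alpha_\tau(g)\gamma)_j(\theta)=g\Big(\frac{j+\tau\theta}{n}\Big)\,\gamma_j(\theta)\,g\Big(\frac{j+\tau\theta}{n}\Big)^{-1}.$$
Thus $\alpha_1$ is conjugation on $\ker(\mathrm{ev})$, and $\alpha_0$ is the action through $\mathrm{ev}$. Since $\alpha_\tau|_\Gamma$ does not depend on $\tau$, the formula
$$\eta_\tau[g,\gamma]=c(\alpha_\tau(g)\gamma)\,g\Gamma$$
defines a $\Gamma$-equivariant homotopy of maps $\Lambda\times_\Gamma\Omega^n\to Z$. Its endpoints are
$$\eta_1[g,\gamma]=g\,c(\gamma)\Gamma,\qquad\eta_0[g,\gamma]=c(\mathrm{ev}(g)\gamma)\,g\Gamma.$$
By the definition of convolution, $\eta_1$ sends $b\mathbin{\tilde\times}u$ to $b*c_*u$. By Lemma 1 applied to $\mathrm{ev}:\Lambda\to W$, the map $\eta_0$ sends it to $(-1)^{|u||b|}u\cdot b$. Now use (a). ∎

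For $n=1$ we have $W=\Gamma$, and $c:\Omega\to Z$ is a homeomorphism. So $\widehat{\mathcal B}_1$ is the Pontryagin ring $\widehat H_*^{\widetilde K}(\Omega)$, and it is commutative. For homogeneous $a\in\widehat{\mathcal B}_1$, define
$$\widehat F(a)=c_*\big(P(a)|_{\Gamma_p}\big)\in\widehat{\mathcal B}_p.$$

**Corollary 3.** *The map $\widehat F$ satisfies (1) and (2). Forgetting $\mu_p$-equivariance sends $\widehat F(a)$ to $a^p$. In each degree $\widehat F$ is additive up to elements killed by $\hbar$, and*
$$\widehat F(ma)=(m^p-\hbar^{p-1}m)\,\widehat F(a).\tag{3.1}$$

*Proof.* The unit is the class of the constant loop, which $\widehat F$ preserves. Multiplicativity follows from (P1), (P2) and Proposition 2(a). Centrality is Proposition 2(b).

The loop $c(\gamma)$ is the pointwise product of the loops $\gamma_j$, each compressed into its own interval. Stretching all these intervals to $[0,1]$ gives a $\widetilde K$-equivariant homotopy from $c$ to the pointwise product. Hence $\widehat F(a)$ restricts to $a^p$.

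The additivity statement is (P3). Formula (3.1) is (P4) for the standard character of $U(1)$, because $\prod_{j\in\mathbb F_p}(m+j\hbar)=m^p-\hbar^{p-1}m$. ∎

## 4. The Coulomb branch as a subalgebra

Let $U(1)$ scale $N$ and let $S^1$ rotate loops. For a closed subgroup $\Gamma\subset K\times U(1)\times S^1$, put
$$\mathcal A^\Gamma=H_*^{BM,\Gamma}(\mathcal R),\qquad\mathcal B^\Gamma=H_*^{BM,\Gamma}(\mathrm{Gr}).$$
These are direct limits over closed finite unions of orbits. Over such a union, $\mathcal R$ and $\mathcal T$ are read modulo $t^rN[[t]]$ for large $r$. Thom isomorphisms make the choice of truncation irrelevant.

Passing to maximal compact subgroups does not change equivariant homology, so $A=\mathcal A^K$ and $A_\hbar=\mathcal A^{K\times S^1}$. For $\Gamma=K\times D$, the convolution of [BFN, §3] is bilinear over $H^*(BD)$ and compatible with restriction in $D$. For $\Gamma=\Gamma_n$ we write $\mathcal A_n$ and $\mathcal B_n$.

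### Two multiplicative maps

Let $z:\mathcal A^\Gamma\to\mathcal B^\Gamma$ be push-forward to $\mathcal T$ followed by the inverse Thom isomorphism. Together with the inclusion $\mathrm{Gr}\subset Z$, it gives unital, degree-preserving maps
$$\mathcal A_n\xrightarrow{\ z\ }\mathcal B_n\longrightarrow\widehat{\mathcal B}_n.\tag{4.1}$$
The second map is multiplicative. Indeed, (A) gives $G((t))\times_{G[[t]]}\mathrm{Gr}=L_{\rm pol}K\times_K\mathrm{Gr}$, so the two convolutions are given by the same formula.

The first map is multiplicative by [BFN, Lemma 5.11]. We recall the argument, which does not depend on the coefficients. To form $a*b$, one pulls $a\times b$ back, with supports, along
$$G((t))\times\mathcal R\to\mathcal T\times\mathcal R,\qquad(g,(x,v))\mapsto\big((gG[[t]],gv),(x,v)\big).$$
One then descends to $G((t))\times_{G[[t]]}\mathcal R$ and pushes forward along the action map to $\mathcal T$.

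If we forget supports, $a$ becomes the pull-back of $z(a)$, so the descended class is $z(a)\mathbin{\tilde\times}b$. Its image in $G((t))\times_{G[[t]]}\mathcal T$ is the pull-back of $z(a)\mathbin{\tilde\times}z(b)$. This last space is the pull-back of $\mathcal T$ along the convolution map of $\mathrm{Gr}$. Base change now gives $z(a*b)=z(a)*z(b)$.

### Generators

A *$\Gamma$-family* is a triple $(Y,\pi,\mathcal M)$. Here $Y$ is a projective $\Gamma$-variety, $\pi:Y\to\mathrm{Gr}$ is an equivariant morphism, and $\mathcal M\subset\pi^*\mathcal T$ is an invariant subbundle such that, for some $r$,
$$t^rN[[t]]\subset\mathcal M_v\subset\mathcal R_{\pi(v)}\qquad\text{for all }v\in Y.$$
Put $V=\pi^*\mathcal T/\mathcal M$. Given $y\in\widehat H^\Gamma_*(Y)$, pull it back to $\mathcal M$ and push it forward along the proper map $\mathcal M\to\mathcal R$. Call the result $\langle y\rangle\in\mathcal A^\Gamma$. The class of a subbundle is the Euler class of the quotient, so
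$$z\langle y\rangle=\pi_*(e(V)\cap y).\tag{4.2}$$

Over an orbit $\mathrm{Gr}_\lambda$, the space $\mathcal R$ is a vector bundle, by homogeneity. Let $Y_\lambda$ be the closure of the graph of $x\mapsto(q(x),\mathcal R_x)$ in
$$\overline{\mathrm{Gr}_\lambda}\times O_\lambda\times\mathrm{Grass}\big(N[[t]]/t^rN[[t]]\big).$$
Containment of subspaces is a closed condition. So the first projection $\pi$ and the tautological bundle make $Y_\lambda$ a family. The map $\pi$ is an isomorphism over $\mathrm{Gr}_\lambda$, and the second projection extends $q$ to $Y_\lambda$. Put
$$E_\lambda=H^*_\Gamma(O_\lambda),\qquad e_\lambda=e\big((\mathcal T/\mathcal R)|_{O_\lambda}\big)\in E_\lambda.$$

**Lemma 4.** *(a) The maps $f\mapsto\langle q^*f\cap[Y_\lambda]\rangle$ and $f\mapsto\pi_*(q^*f\cap[Y_\lambda])$ give $H^*(B\Gamma)$-linear isomorphisms*
$$\bigoplus_\lambda E_\lambda\cong\mathcal A^\Gamma,\qquad\bigoplus_\lambda E_\lambda\cong\mathcal B^\Gamma,$$
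*compatible with restriction in $\Gamma$. In these coordinates $z$ is triangular, with diagonal entries $e_\lambda$.*

*(b) The inclusion $\mathcal B^\Gamma=\bigoplus E_\lambda\subset\prod E_\lambda$ factors through an $H^*(B\Gamma)$-linear injection $\widehat H_*^\Gamma(Z)\to\prod E_\lambda$.*

*Proof.* (a) List the orbits in a sequence so that the union $X_\lambda$ of the orbits up to $\mathrm{Gr}_\lambda$ is always closed. The class $\langle q^*f\cap[Y_\lambda]\rangle$ is defined over $X_\lambda$. Over the open subset $\mathrm{Gr}_\lambda$ it restricts to $q^*f\cap[\mathcal R|_{\mathrm{Gr}_\lambda}]$.

By (B) and Poincaré duality, this last expression defines an isomorphism $E_\lambda\to H_*^{BM,\Gamma}(\mathcal R|_{\mathrm{Gr}_\lambda})$. So the long exact sequence for this open subset and its complement splits. Induction gives the first isomorphism, and the same argument gives the second.

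By (4.2), $z\langle q^*f\cap[Y_\lambda]\rangle$ is supported on $X_\lambda$ and restricts to $q^*(e_\lambda f)\cap[\mathrm{Gr}_\lambda]$. This is the triangularity.

(b) Let $d_\lambda=\dim\mathrm{Gr}_\lambda$. Pull-back by $q$, cap product with $[Y_\lambda]$ and push-forward by $\pi$ define morphisms
$$C^*(O_\lambda)[2d_\lambda]\to C_*Z$$
of local systems on $B\Gamma$. Their direct sum is a quasi-isomorphism, by (A) and the case $\Gamma=1$ of (a).

The spaces $O_\lambda$ are adjoint orbits of $K$, so they fall into finitely many isomorphism types $O$. Hence
$$\widehat H_*^\Gamma(Z)=\bigoplus_OH^{-*}_\Gamma\Big(O;\ \bigoplus_{O_\lambda\cong O}k[2d_\lambda]\Big).$$
Over a field, cohomology with coefficients in a direct sum injects into the product of the cohomologies, by the universal coefficient theorem. ∎

**Corollary 5.** *Both maps in (4.1) are injective. Let $s\in H^{\rm even}(BK)[\hbar]$ be homogeneous, with leading coefficient in $k^\times$ as a polynomial in $\hbar$. Then multiplication by $s$ is injective on $\widehat{\mathcal B}_p$ and on $\widehat{\mathcal B}_p/\mathcal A_p$.*

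*Proof.* The group $U(1)\times\mu_n$ acts trivially on $O_\lambda$, so
$$E_\lambda=H_K^*(O_\lambda)\otimes H^*(B\mu_n)\otimes k[m].$$
Since $U(1)$ acts on $\mathcal T/\mathcal R$ with weight one, $e_\lambda$ is monic in $m$. It is therefore not a zero divisor, and Lemma 4 gives both injections.

By triangularity, $\mathcal B_p/\mathcal A_p$ has an exhaustive increasing filtration with quotients $E_\lambda/e_\lambda E_\lambda$. Both $E_\lambda$ and $E_\lambda/e_\lambda E_\lambda$ are free over $H^*_K(O_\lambda)[\hbar]$, so $s$ is injective on both. It is then injective on
$$\prod E_\lambda,\qquad\prod E_\lambda\Big/\bigoplus E_\lambda,\qquad\mathcal B_p/\mathcal A_p.$$
The first two contain $\widehat{\mathcal B}_p$ and $\widehat{\mathcal B}_p/\mathcal B_p$ respectively, and the claim follows. ∎

From now on we regard $\mathcal A_n$ as a subalgebra of $\widehat{\mathcal B}_n$. Taking $s=\hbar$ shows that $\widehat F$ is additive in each degree. We extend it linearly to $\widehat{\mathcal B}_1$.

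## 5. Proof of the theorem

**Proposition 6.** $\widehat F(\mathcal A_1)\subset\mathcal A_p$.

*Proof.* By Lemma 4 and additivity, it suffices to treat $a=\pi_*(e(V)\cap y)$, where $Y=Y_\lambda$ and $y\in\widehat H_*^{\widetilde K}(Y)$ is homogeneous.

*Step 1: move to the diagonal.* Choose a continuous $K$-equivariant injection of $Y$ into a finite-dimensional complex representation $Q$ of $K$. One exists because points of $\overline{\mathrm{Gr}_\lambda}$ and $O_\lambda$ are matrix Laurent polynomials of bounded degree, by (A), and a subspace is determined by its orthogonal projector. The group $U(1)$ acts trivially on $Y$ and $Q$.

Let $s$ be the Euler class of the $\Gamma_p$-representation
$$Q^p/Q_{\rm diag}=\bigoplus_{j=1}^{p-1}Q\otimes\chi^j,$$
where $\chi$ is the standard character of $\mu_p$. Its leading coefficient in $\hbar$ is $((p-1)!)^{\dim Q}\neq0$, so Corollary 5 applies to $s$.

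The equivariant map $Y^p\to Q^p/Q_{\rm diag}$ vanishes exactly on the diagonal $\Delta:Y\to Y^p$. So $s$ restricts to zero on the complement of the diagonal. The long exact sequence in Borel–Moore homology gives
$$s\,P(y)|_{\Gamma_p}=\Delta_*y'$$
for some $y'\in\widehat H_*^{\Gamma_p}(Y)$, where $\mu_p$ now acts trivially on $Y$. By (P1), (P4) and the projection formula,
$$s\,\widehat F(a)=\pi'_*\big(e(V\otimes\mathbb C[\mu_p])\cap y'\big),\qquad\pi'=c\circ\pi^{\times p}\circ\Delta.\tag{5.1}$$

*Step 2: on the diagonal, concatenation is algebraic.* We have $c(\gamma,\dots,\gamma)(t)=\gamma(t^p)$. So $\pi'$ is the morphism $Y\to\mathrm{Gr}$ obtained from $\pi$ by substituting $t^p$ for $t$. For a subspace $M\subset N((t))$, put
$$M'=\bigoplus_{j=0}^{p-1}t^j\,\{v(t^p):v\in M\}.$$
This operation preserves inclusions. It fixes $N[[t]]$, sends $t^rN[[t]]$ to $t^{pr}N[[t]]$, and sends $g(t)N[[t]]$ to $g(t^p)N[[t]]$. Hence $(Y,\pi',\mathcal M')$ is a $\Gamma_p$-family. Its quotient bundle is
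$$\bigoplus_{j=0}^{p-1}t^jV\cong V\otimes\mathbb C[\mu_p].$$
By (4.2), the right side of (5.1) is $z\langle y'\rangle$ for this family. Thus $s\widehat F(a)\in\mathcal A_p$, and Corollary 5 gives $\widehat F(a)\in\mathcal A_p$. ∎

*Proof of the Theorem.* Put $E=\bigoplus_\lambda H_K^*(O_\lambda)$. Lemma 4(a) and the Künneth formula give isomorphisms of modules
$$A\cong E,\qquad A_\hbar\cong E[\hbar],\qquad\mathcal A_1\cong E[m],\qquad\mathcal A_p\cong E[m,\hbar,\epsilon].$$
They are compatible with the restriction maps, which are ring homomorphisms. Hence $A_\hbar$ is free over $k[\hbar]$, and there are ring isomorphisms
$$A_\hbar/(\hbar)=A,\qquad\mathcal A_1/(m)=A,\qquad\mathcal A_p/(m,\epsilon)=\mathcal A^{K\times\mu_p}/(\epsilon)\cong A_\hbar.$$
The algebra $A$ is commutative, being a quotient of $\mathcal A_1\subset\widehat{\mathcal B}_1$.

By Proposition 6, $\widehat F$ restricts to a linear map $\mathcal A_1\to\mathcal A_p$, which multiplies degrees by $p$. By (3.1), it sends $m\mathcal A_1$ into $m\mathcal A_p$. It therefore induces a map $F:A\to A_\hbar$. Properties (1)–(3) pass to these quotients from Corollary 3. ∎

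**Example.** Let $G=\mathbb C^*$ act on $N=\mathbb C$ with weight $w>0$, and let $\xi\in H^2(BG)$ be the standard generator. For $d\ge0$, let $r_d$ be the fundamental class of the fibre of $\mathcal R$ over $t^{-d}$. Then
$$z(r_d)=\prod_{j=1}^{wd}(w\xi+m-j\hbar)\,[t^{-d}].$$
The definition of $\widehat F$ gives $\widehat F(\xi)=\xi^p-\hbar^{p-1}\xi$ and $\widehat F[t^{-d}]=[t^{-pd}]$. It follows that $F(r_d)=r_{pd}$, in agreement with [L, §3.15]. If $p$ divides $w$, then $z(r_1)$ vanishes at $m=\hbar=0$. This is why we set $m=0$ only at the end.
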